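\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{mathrsfs,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheoremstyle{stat}{}{}{\itshape}{\parindent}{\bfseries}{.}{ }
  {\thmnumber{#2.~}\thmname{#1}\thmnote{ \normalfont(#3)}}
\newtheoremstyle{rem}{}{}{\normalfont}{\parindent}{\bfseries}{.}{ }
  {\thmnumber{#2.~}\thmname{#1}}
\newtheoremstyle{para}{}{}{\normalfont}{\parindent}{\bfseries}{.}{ }
  {\thmnumber{#2.~}\thmnote{#3}}
\theoremstyle{stat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{rem}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{para}
\newtheorem{parag}[theorem]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\Lip}{\mathrm{Lip}}
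\newcommand{\Tan}{\mathrm{Tan}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Alberti--Marchese differentiability theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alberti and Marchese associated with every finite measure $\mu$ on $\R^n$
a field of subspaces, the decomposability bundle, and proved that it
consists exactly of the directions in which all Lipschitz functions are
differentiable $\mu$-almost everywhere. We give a short, self-contained
proof of both halves of this theorem. The non-differentiable function is
the limit of a single sequence of smooth functions, each obtained from the
previous one by applying the Hahn--Banach theorem to line integrals.
The proof uses no cone-null sets, Besicovitch covering, Baire category,
measurable selection, or decomposition of normal currents.
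\end{abstract}

\maketitle

\section{Introduction}

By Rademacher's theorem, a Lipschitz function on $\R^n$ is differentiable
outside a Lebesgue-null set. No singular measure can replace the Lebesgue
measure in this statement. On the line this goes back to Zahorski
\cite{Za}, and in every dimension it is a theorem of De~Philippis and
Rindler \cite{DPR}, whose proof relies on the result discussed here.

Some differentiability may survive, however. If $\mu$ is an average of
length measures on curves, then Lebesgue's theorem, applied on each curve,
yields derivatives in the tangent directions. Alberti and Marchese
\cite{AM} collected the directions that arise in this way, from $\mu$ or
from parts of $\mu$, into a field of subspaces $V(\mu,\cdot)$, the
\emph{decomposability bundle} (see \S\ref{s-decomp}), and they showed that
there are no others.

\begin{theorem}[{\cite[Theorem~1.1]{AM}}]\label{s-main}
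For every finite measure $\mu$ on $\R^n$ the following hold.
\begin{itemize}
\item[(i)]
If $f:\R^n\to\R$ is Lipschitz, then for $\mu$-a.e.~$x$ there is a linear
function $d_Vf(x):V(\mu,x)\to\R$ such that
\[
f(x+v)=f(x)+d_Vf(x)\,v+o(|v|)\quad\text{as $v\to0$ in $V(\mu,x)$.}
\]
\item[(ii)]
There is a Lipschitz function $f:\R^n\to\R$ which, at $\mu$-a.e.~$x$, has
a directional derivative in none of the directions $v\notin V(\mu,x)$.
\end{itemize}
\end{theorem}

The purpose of this paper is to give a simpler proof of this theorem.

\begin{parag}[Outline of the proof]
For statement~(i) we consider the directions along which the upper
derivative of $f$ at $x$ is additive. They form a subspace $W(x)$ along
which $f$ is differentiable, and $W$ contains almost every tangent to every
curve. Hence $W$ contains the decomposability bundle.

Statement~(ii) is the harder half, and takes three steps. First, a
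vectorfield orthogonal to $V(\mu,\cdot)$ can be approximated in $L^1(\mu)$
by continuous vectorfields whose integrals along all paths of length at
most $1$ are uniformly small. Indeed a separating functional would be a
measure on paths, and such measures are controlled by the definition of
$V(\mu,\cdot)$. Second, a continuous vectorfield with small line integrals
is uniformly close to the gradient of a small function. These two facts
allow us to reset the component of a gradient normal to $V(\mu,\cdot)$,
with almost no increase of the Lipschitz constant. Third, we reset it
infinitely many times and pass to the limit.
\end{parag}

\begin{parag}[Relations with other proofs]
In \cite{AM} statement~(ii) is obtained as follows. Rainwater's lemma
\cite{Ra} produces cone-null sets, on which one builds the width functions
of Alberti, Cs\"ornyei and Preiss (see \cite{ACP}). These are localized and
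assembled through the Besicovitch covering theorem. A Baire category
argument then gives non-differentiable functions on compact sets where the
bundle is continuous, and these functions are finally regularized and
summed. The proof below involves no cones and no localization, and it never
needs the bundle to be continuous.

A different route was recently found by Arroyo-Rabasa, Aussedat and
Bouchitt\'e \cite{AAB}, who identify $V(\mu,\cdot)$ with the bundle defined
in \cite{BCJ} by duality with the Arens--Eells space. According to the
account in their introduction, on which this comparison is based,
differentiability is deduced from Smirnov's decomposition of normal
currents \cite{Sm}, and duality yields a function that is not
differentiable along a given field of non-tangent directions. We also use
duality, but we set it up directly on a space of paths, so that neither an
auxiliary bundle nor Smirnov's theorem is needed, and our function works
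for all directions at once.
\end{parag}

\begin{parag}[Origin of the ideas]
We claim no new idea in the proof of (i). The use of upper derivatives to
attach a canonical subspace to each point comes from the derivative
assignments of Maleva and Preiss \cite{MP}. Proposition~\ref{s-curve} is a
version of a statement in \cite[Section~3]{AM}, credited there to Preiss.

As for (ii), convex duality against measures on curves is the mechanism
behind the use of Rainwater-type lemmas in \cite{Ba,AM,BES}, and the
description of normal vectorfields by duality appears in \cite{BCJ,AAB}.
The function \eqref{e-pot} is a relative of the width function and of the
approximations in \cite{BES}, and Lemma~\ref{s-pot} is an elementary
instance of Whitney's duality between flat chains and forms \cite{Wh}.
Small functions whose gradient is a prescribed normal vectorfield on a
large set were constructed by De~Masi and Marchese \cite{DM}, starting from
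the lemmas of \cite{AM}; see also \cite{MS}. Adding perturbations at
separated scales is classical.

To our knowledge two points are new. One is the separation argument of
Lemma~\ref{s-sep}, which acts on signed line integrals and includes the
Lipschitz constraint. The other is the iteration in the proof of
Theorem~\ref{s-nondiff}, which reaches almost every point without any gluing.
\end{parag}

Section~\ref{s2} contains the definitions, and Sections~\ref{s3} and
\ref{s4} the proofs of the two statements. Two routine measure-theoretic
lemmas are proved in the appendix. Only textbook results are used without
proof.

\section{Decomposability bundle}\label{s2}

\begin{parag}[General notation]
Sets and maps are Borel, and measures are positive and finite unless stated
otherwise. We write $\Gr(\R^n)$ for the set of all linear subspaces of
$\R^n$, with the topology obtained by identifying a subspace with the
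orthogonal projection onto it. We write $C_c$ for the space of continuous
vectorfields on $\R^n$ with compact support.

A set $E\subset\R^n$ is \emph{$1$-rectifiable} if $\Haus^1(E)<\infty$ and
$\Haus^1$-almost all of $E$ is covered by countably many curves of class
$C^1$, or equivalently by countably many Lipschitz images of $\R$. Its
tangent line $\Tan(E,x)$ is determined $\Haus^1$-a.e.\ by the requirement
that, for every $C^1$ curve $S$,
\begin{equation}\label{e-tan}
\Tan(E,x)=\Tan(S,x)\quad\text{for $\Haus^1$-a.e.~$x\in E\cap S$.}
\end{equation}
\end{parag}

\begin{parag}[Decomposability bundle]\label{s-decomp}
We recall the definition from \cite[Section~2]{AM}. Given a measure $\mu$
on $\R^n$, let $\F_\mu$ be the class of families $\{\mu_t: t\in[0,1]\}$
with these properties:
\begin{itemize}
\item[(a)] $\mu_t=1_{E_t}\Haus^1$ for some $1$-rectifiable set $E_t$;
\item[(b)] $t\mapsto\mu_t(B)$ is Borel for every Borel set $B$, and
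$\int_0^1\mu_t(\R^n)\,dt<\infty$;
\item[(c)] $\int_0^1\mu_t(B)\,dt=0$ whenever $\mu(B)=0$.
\end{itemize}
Let $\G_\mu$ be the class of Borel maps $V:\R^n\to\Gr(\R^n)$ such that
every family in $\F_\mu$ satisfies
\begin{equation}\label{e-test}
\Tan(E_t,x)\subset V(x)\quad\text{for $\mu_t$-a.e.~$x$ and a.e.~$t$.}
\end{equation}
The bundle $V(\mu,\cdot)$ is the element of $\G_\mu$ that is contained
$\mu$-a.e.\ in each of the others.\footnote{It exists because $\G_\mu$ is
stable under countable intersections: intersect a minimizing sequence for
$\int\dim V\,d\mu$. It is unique up to $\mu$-null sets.}
From now on we fix $\mu$ and an everywhere defined representative of
$V(\mu,\cdot)$.
\end{parag}

\begin{parag}[The space of paths]\label{s-paths}
Let $\Gamma$ be the space of all $\gamma:[0,1]\to\R^n$ with
$\Lip(\gamma)\le1$, endowed with the supremum distance. It is separable,
and its closed bounded subsets are compact. For a bounded Borel vectorfield
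$\omega$ we set
\[
\int_\gamma\omega:=\int_0^1\omega(\gamma(s))\cdot\dot\gamma(s)\,ds\,,
\]
and we use the same notation for any Lipschitz path.

If $\omega\in C_c$, the function $\hat\omega(\gamma):=\int_\gamma\omega$ is
continuous on $\Gamma$: when $\gamma_j\to\gamma$, the maps
$\omega\circ\gamma_j$ converge uniformly and the derivatives $\dot\gamma_j$
converge weakly in $L^2$. Moreover $\hat\omega$ has compact support,
because it vanishes on the paths that miss the support of $\omega$.

Given a measure $\pi$ on $\Gamma$, let $\nu_\pi$ be the push-forward of
$\pi\times\Leb^1$ under $(\gamma,s)\mapsto\gamma(s)$. Since
$|\dot\gamma|\le1$, every bounded Borel vectorfield $\omega$ satisfies
\begin{equation}\label{e-nu}
\int_\Gamma\Big|\int_\gamma\omega\Big|\,d\pi(\gamma)
\le\|\omega\|_{L^1(\nu_\pi)}\,.
\end{equation}
\end{parag}

The next lemma restates \eqref{e-test} for parametrized paths; its proof is
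in Section~\ref{s5}. It is the only property of the bundle used in the
proof of (ii).

\begin{lemma}\label{s-plan}
For every measure $\pi$ on $\Gamma$ there is a Borel set $A$ with
$\mu(\R^n\setminus A)=0$ such that $\pi$-a.e.~$\gamma$ satisfies
\begin{equation}\label{e-plan}
\dot\gamma(s)\in V(\mu,\gamma(s))\quad\text{for a.e.~$s\in\gamma^{-1}(A)$.}
\end{equation}
\end{lemma}

\section{Proof of Theorem \ref{s-main}(i)}\label{s3}

In this section $f$ is a fixed Lipschitz function on $\R^n$.

\begin{parag}[The bundle $W$]
For $x,v\in\R^n$ we set
\[
p_x(v):=\limsup_{h\to0}\frac{f(x+hv)-f(x)}{h}\,,
\]
where $h$ takes both signs; the corresponding lower limit is then
$-p_x(-v)$. The function $p_x(v)$ is Borel in $x$. In the variable $v$ it
is positively homogeneous and Lipschitz with constant $\Lip(f)$. We define
\[
W(x):=\big\{u\in\R^n:\ p_x(v+u)=p_x(v)+p_x(u)
\text{ for all $v\in\R^n$}\big\}\,.
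\]
\end{parag}

\begin{lemma}\label{s-lin}
For every $x$ the set $W(x)$ is a linear subspace, $p_x$ is linear on it,
and $f(x+u)=f(x)+p_x(u)+o(|u|)$ as $u\to0$ in $W(x)$.
\end{lemma}

\begin{proof}
By definition $W(x)$ contains $0$ and is closed under sums and positive
multiples. Let $u\in W(x)$. Taking $v=-u$ gives $p_x(-u)=-p_x(u)$, and
replacing $v$ by $v-u$ then shows that $-u\in W(x)$. So $W(x)$ is a
subspace on which $p_x$ is linear. The identity $p_x(u)=-p_x(-u)$ means
that the difference quotients converge to $p_x(u)$. They are equi-Lipschitz
in $u$, so the convergence is uniform on the unit sphere of $W(x)$.
\end{proof}

The following lemma is proved in Section~\ref{s5}.

\begin{lemma}\label{s-meas}
The map $W:\R^n\to\Gr(\R^n)$ is Borel.
\end{lemma}

\begin{proposition}\label{s-curve}
Every $\gamma\in\Gamma$ satisfies $\dot\gamma(s)\in W(\gamma(s))$ for
a.e.~$s$.
\end{proposition}

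\begin{proof}
For $v\in\Q^n$, $q\in\Q$ and $m=1,2,\dots$, let $F(v,q,m)$ be the closed
set of all $s\in[0,1]$ such that
\[
\frac{f(\gamma(s)+hv)-f(\gamma(s))}{h}\le q
\quad\text{whenever $0<|h|\le1/m$.}
\]
Almost every $s$ is a point of differentiability of $\gamma$ and of
$f\circ\gamma$, and a density point of each of these countably many sets to
which it belongs. We fix such an $s$ and set $x:=\gamma(s)$,
$u:=\dot\gamma(s)$, $a:=(f\circ\gamma)'(s)$. We claim that
\begin{equation}\label{e-claim}
p_x(v+cu)\le p_x(v)+ca\quad\text{for $c=\pm1$ and all $v\in\R^n$.}
\end{equation}

By continuity we may assume $v\in\Q^n$. If $q>p_x(v)$ is rational, then
$s\in F(v,q,m)$ for some $m$. By density we can choose $s_h\in F(v,q,m)$
with $s_h=s+ch+o(h)$ as $h\to0$. The points $y_h:=\gamma(s_h)$ satisfy
$y_h=x+chu+o(h)$ and $f(y_h)=f(x)+cha+o(h)$. Since $f$ is Lipschitz,
\begin{align*}
\frac{f(x+h(v+cu))-f(x)}{h}
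&=\frac{f(y_h+hv)-f(y_h)}{h}+\frac{f(y_h)-f(x)}{h}+o(1)\\
&\le q+ca+o(1)\,,
\end{align*}
and \eqref{e-claim} follows.

Applying \eqref{e-claim} to $v$ with $c=1$, and to $v+u$ with $c=-1$, we
get $p_x(v+u)=p_x(v)+a$ for all $v$. The choice $v=0$ gives $a=p_x(u)$, and
therefore $u\in W(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{s-main}(i)]
A $C^1$ curve $S$ is a countable union of arcs that can be parametrized
with nonzero speed by elements of $\Gamma$. Hence
Proposition~\ref{s-curve} gives $\Tan(S,x)\subset W(x)$ for
$\Haus^1$-a.e.~$x\in S$, and by \eqref{e-tan} the same holds for every
$1$-rectifiable set. Together with Lemma~\ref{s-meas}, this shows that
$W\in\G_\mu$. So $V(\mu,x)\subset W(x)$ for $\mu$-a.e.~$x$, and
Lemma~\ref{s-lin} concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{s-main}(ii)}\label{s4}

Statement~(ii) is contained in Theorem~\ref{s-nondiff}, which we obtain by
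iterating Proposition~\ref{s-step}.

\begin{parag}[Notation]
Let $P(x)$ and $Q(x)$ be the orthogonal projections onto $V(\mu,x)$ and
$V(\mu,x)^\perp$. Let $X$ be the space of smooth functions on $\R^n$ whose
first and second derivatives are bounded. We write $D_v^+f(x)$ and
$D_v^-f(x)$ for the upper and lower limits of $(f(x+hv)-f(x))/h$ as
$h\to0^+$.
\end{parag}

\begin{proposition}\label{s-step}
Let $f\in X$, $L>0$, and let $w$ be a Borel vectorfield such that
\begin{equation}\label{e-hyp}
|\nabla f|\le L\,,\quad |w|\le L\,,\quad Pw=P\nabla f
\quad\text{everywhere.}
\end{equation}
Then for every $\eps>0$ there is $g\in X$ such that
\[
\|g-f\|_\infty\le\eps\,,\qquad
\|\nabla g\|_\infty\le L+\eps\,,\qquad
\|\nabla g-w\|_{L^1(\mu)}\le\eps\,.
\]
\end{proposition}

\begin{theorem}\label{s-nondiff}
There is a function $f$ on $\R^n$ with $\Lip(f)\le1$ and the following
property: for $\mu$-a.e.~$x$ there is $r(x)>0$ such that
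\[
D_v^+f(x)-D_v^-f(x)\ge2r(x)\,\dist(v,V(\mu,x))
\quad\text{for all $v\in\R^n$.}
\]
\end{theorem}

The proposition is the combination of two lemmas.

\begin{lemma}\label{s-sep}
Assume \eqref{e-hyp}. For every $\delta>0$ there is $\omega\in C_c$ such
that
\[
\|\nabla f+\omega\|_\infty\le L\,,\qquad
\|\nabla f+\omega-w\|_{L^1(\mu)}\le\delta\,,\qquad
\sup_{\gamma\in\Gamma}\Big|\int_\gamma\omega\Big|\le\delta\,.
\]
\end{lemma}

\begin{proof}
Set $z:=w-\nabla f$, so that $z(x)\perp V(\mu,x)$ for every $x$. Let $K$ be
the convex set of all $\omega\in C_c$ with $|\nabla f+\omega|\le L$
everywhere. We must show that, in the Banach space
$C_0(\Gamma)\times L^1(\mu;\R^n)$, the point $(0,z)$ lies in the closure of
the convex set $\{(\hat\omega,\omega):\omega\in K\}$ (see
\S\ref{s-paths}).

Suppose it does not. By the theorems of Hahn--Banach and Riesz there are a
finite signed measure $\pi$ on $\Gamma$, a vectorfield
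$\xi\in L^\infty(\mu;\R^n)$ and $c>0$ such that
\begin{equation}\label{e-sep}
\Lambda(\omega):=\int_\Gamma\Big[\int_\gamma\omega\Big]\,d\pi(\gamma)
+\int_{\R^n}\xi\cdot(\omega-z)\,d\mu\ge c
\quad\text{for all $\omega\in K$.}
\end{equation}
The functional $\Lambda$ makes sense on all bounded Borel vectorfields. By
\eqref{e-nu} it is continuous in the norm of $L^1(\lambda)$, where
$\lambda:=\mu+\nu_{|\pi|}$.

Let $A$ be the set given by Lemma~\ref{s-plan} for the measure $|\pi|$, and
let $z':=1_Az$. Then $z'=z$ $\mu$-a.e., and $\int_\gamma z'=0$ for
$|\pi|$-a.e.~$\gamma$ by \eqref{e-plan}. Hence $\Lambda(z')=0$.

On the other hand $z'$ is a limit in $L^1(\lambda)$ of elements of $K$. To
see this, take $\omega_j'\in C_c$ converging to $z'$ in $L^1(\lambda)$, let
$\Pi$ be the nearest-point projection of $\R^n$ onto the closed ball with
center $0$ and radius $L$, and set
\[
\omega_j:=\Pi(\nabla f+\omega_j')-\nabla f\,.
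\]
Since $|\nabla f|\le L$, this vectorfield vanishes where $\omega_j'$ does,
so $\omega_j\in K$. At each point $\nabla f+z'$ equals $w$ or $\nabla f$,
and is therefore fixed by $\Pi$. As $\Lip(\Pi)\le1$, we get
$|\omega_j-z'|\le|\omega_j'-z'|$. Thus
$\Lambda(\omega_j)\to\Lambda(z')=0$, which contradicts \eqref{e-sep}.
\end{proof}

\begin{lemma}\label{s-pot}
Let $\omega\in C_c$ and $\delta>0$ be such that
$\int_\gamma\omega\le\delta$ for all $\gamma\in\Gamma$. Then there is
$u\in X$ with $0\le u\le\delta$ and $|\nabla u-\omega|\le2\delta$
everywhere.
\end{lemma}

\begin{proof}
A polygonal path $\gamma$ of length $\ell(\gamma)$ can be cut into at most
$\ell(\gamma)+1$ pieces of length at most $1$, each of which can be
reparametrized as an element of $\Gamma$. Hence
$\int_\gamma\omega\le\delta\,\ell(\gamma)+\delta$. Since constant paths are
allowed, the function
\begin{equation}\label{e-pot}
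u_0(x):=\sup\Big\{\int_\gamma\omega-\delta\,\ell(\gamma):\
\text{$\gamma$ polygonal path ending at $x$}\Big\}
\end{equation}
takes values in $[0,\delta]$. Appending the segment from $x$ to $x+y$ to
the paths that end at $x$, we obtain
\begin{equation}\label{e-dpp}
u_0(x+y)-u_0(x)\ge\int_0^1\omega(x+sy)\cdot y\,ds-\delta|y|
\quad\text{for all $x,y\in\R^n$.}
\end{equation}
In particular $u_0$ is Lipschitz.

Take a smooth, compactly supported mollifier $\rho\ge0$ such that
$|\omega*\rho-\omega|\le\delta$ everywhere, and set $u:=u_0*\rho$. Then
$u\in X$, $0\le u\le\delta$, and \eqref{e-dpp} holds with $u$ and
$\omega*\rho$ in place of $u_0$ and $\omega$. Replacing $y$ by $hy$,
dividing by $h$ and letting $h\to0^+$, we get
$(\nabla u-\omega*\rho)\cdot y\ge-\delta|y|$ for all $y$. This means that
$|\nabla u-\omega*\rho|\le\delta$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{s-step}]
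Take $\omega$ from Lemma~\ref{s-sep} and then $u$ from Lemma~\ref{s-pot}.
The function $g:=f+u$ satisfies $\|g-f\|_\infty\le\delta$,
$\|\nabla g\|_\infty\le L+2\delta$ and
$\|\nabla g-w\|_{L^1(\mu)}\le\delta+2\delta\mu(\R^n)$. It suffices to take
$\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{s-nondiff}]
Let $L_k:=1-2^{-k}$, and let $(a_k)$ be a dense sequence in the closed unit
ball of $\R^n$.

\medskip
\textit{Step~1. Construction of $f$.}

We define inductively functions $f_k\in X$ with $|\nabla f_k|\le L_k$,
starting from $f_1:=0$ and $h_0:=1$. Given $f_k$, choose $h_k$ so that
\begin{equation}\label{e-scale}
0<h_k\le h_{k-1}/2\,,\qquad h_k\|\nabla^2f_k\|_\infty\le1/k\,,
\end{equation}
and set
\[
\tau_k:=P\nabla f_k\,,\qquad r_k:=L_k-|\tau_k|\ge0\,,\qquad
w_k:=\tau_k+r_k\,Qa_k\,.
\]
Then $|w_k|\le L_k$ and $Pw_k=P\nabla f_k$. So we can apply
Proposition~\ref{s-step} with $L=L_k$ and $\eps=4^{-k}h_k\le L_{k+1}-L_k$,
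and we obtain $f_{k+1}\in X$ with $|\nabla f_{k+1}|\le L_{k+1}$ and
\begin{equation}\label{e-iter}
\|f_{k+1}-f_k\|_\infty\le4^{-k}h_k\,,\qquad
\|\nabla f_{k+1}-w_k\|_{L^1(\mu)}\le4^{-k}\,.
\end{equation}

The functions $f_k$ converge uniformly to a function $f$ with
$\Lip(f)\le1$, and $\|f-f_k\|_\infty\le2\cdot4^{-k}h_k$. By
\eqref{e-scale} and Taylor's formula, for all $x,v\in\R^n$,
\begin{equation}\label{e-quot}
\Big|\frac{f(x+h_kv)-f(x)}{h_k}-\nabla f_k(x)\cdot v\Big|
\le\frac{|v|^2}{k}+4^{1-k}\,.
\end{equation}

\medskip
\textit{Step~2. For $\mu$-a.e.~$x$ there are $\tau(x)\in\R^n$ and $r(x)>0$
such that}
\begin{equation}\label{e-grad}
\nabla f_{k+1}(x)=\tau(x)+r(x)\,Q(x)a_k+o(1)
\quad\text{\textit{as $k\to\infty$.}}
\end{equation}

By \eqref{e-iter} the function $\sum_k2^k|\nabla f_{k+1}-w_k|$ is
$\mu$-integrable, hence finite $\mu$-a.e. At a point $x$ where it is finite
we have
\begin{equation}\label{e-small}
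|\nabla f_{k+1}(x)-w_k(x)|=o(2^{-k})\,.
\end{equation}
Applying $P(x)$ we get $|\tau_{k+1}(x)-\tau_k(x)|=o(2^{-k})$. Therefore
$\tau_k(x)$ converges to some $\tau(x)$, and
\[
r_{k+1}(x)-r_k(x)=2^{-k-1}+o(2^{-k})\,.
\]
The sequence $r_k(x)$ takes values in $[0,1]$ and is eventually strictly
increasing, so it has a limit $r(x)>0$. Now \eqref{e-grad} follows from
\eqref{e-small} and the definition of $w_k$.

\medskip
\textit{Step~3. Conclusion.}

Take $x$ as in Step~2 and any $v\in\R^n$. By \eqref{e-quot} and
\eqref{e-grad},
\[
\frac{f(x+h_{k+1}v)-f(x)}{h_{k+1}}
=\tau(x)\cdot v+r(x)\,a_k\cdot Q(x)v+o(1)\,.
\]
Since $(a_k)$ is dense in the unit ball, the upper and lower limits of
$a_k\cdot Q(x)v$ are $|Q(x)v|$ and $-|Q(x)v|$. It remains to note that
$h_k\to0^+$ and $|Q(x)v|=\dist(v,V(\mu,x))$.
\end{proof}

\begin{remark}
The bounds $L_k$ increase for the following reason.
Proposition~\ref{s-step} controls the gradient only in $L^1(\mu)$, so on a
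small set the tangential part $\tau_k$ may use up the whole Lipschitz bound
and leave no room for normal oscillations. Each step adds $2^{-k-1}$ of
new room, and at almost every point the errors are eventually smaller than
this. That is why one sequence suffices.
\end{remark}

\section{Appendix: proofs of technical results}\label{s5}

We use two standard facts. The first is the area formula for paths
\cite[Theorem~3.2.3]{Fe}: for $\gamma\in\Gamma$ and a Borel set
$J\subset[0,1]$,
\begin{equation}\label{e-area}
\int_J|\dot\gamma(s)|\,ds
=\int_{\R^n}\#\big(J\cap\gamma^{-1}(x)\big)\,d\Haus^1(x)\,.
\end{equation}
The second is that every probability measure on $\Gamma$ is the
push-forward of the Lebesgue measure on $[0,1]$ under a Borel
map.\footnote{Identify $\Gamma$ with $[0,1]$ by a Borel isomorphism
\cite[Theorem~15.6]{Ke}, and take the generalized inverse of the
distribution function.}
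We set $\dot\gamma(s):=0$ where the derivative does not exist, so that
$(\gamma,s)\mapsto\dot\gamma(s)$ is Borel.

\begin{proof}[Proof of Lemma~\ref{s-plan}]
We may assume that $\pi$ is a probability measure. By the Lebesgue
decomposition of $\nu_\pi$, there is a Borel set $A$ with
$\mu(\R^n\setminus A)=0$ and $1_A\nu_\pi\ll\mu$. For $\gamma\in\Gamma$ let
$E_\gamma:=A\cap\gamma([0,1])$, which is $1$-rectifiable, and let
$\mu_\gamma:=1_{E_\gamma}\Haus^1$.

Let $R$ be the set of all $(\gamma,s)$ such that $\gamma(s')\ne\gamma(s)$
for every $s'<s$. Its complement is the union over $k$ of the closed sets
where $\gamma(s')=\gamma(s)$ for some $s'\le s-1/k$, so $R$ is Borel. Each
point in the image of $\gamma$ is visited at exactly one time $s$ with
$(\gamma,s)\in R$. Hence \eqref{e-area} gives, for every Borel set $B$,
\[
\mu_\gamma(B)=\int_0^1
1_{A\cap B}(\gamma(s))\,1_R(\gamma,s)\,|\dot\gamma(s)|\,ds\,.
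\]
Thus $\gamma\mapsto\mu_\gamma(B)$ is Borel and
$\int\mu_\gamma(B)\,d\pi\le\nu_\pi(A\cap B)$. If $t\mapsto\gamma_t$ is a
Borel map that takes the Lebesgue measure on $[0,1]$ to $\pi$, the family
$\{\mu_{\gamma_t}\}$ therefore belongs to $\F_\mu$.

By \eqref{e-test} and \eqref{e-tan}, for a.e.~$t$ the path
$\gamma=\gamma_t$ has the following property: $E_\gamma$ is the union of an
$\Haus^1$-null set $N$ and of countably many sets $E_i$, where $E_i$ lies
in a $C^1$ curve $S_i$ and $\Tan(S_i,x)\subset V(\mu,x)$ for all
$x\in E_i$. By \eqref{e-area}, $\dot\gamma=0$ a.e.\ on $\gamma^{-1}(N)$. At
each non-isolated point $s$ of $\gamma^{-1}(E_i)$ where $\gamma$ is
differentiable we have $\dot\gamma(s)\in\Tan(S_i,\gamma(s))$, and the
isolated points are at most countable. So $\gamma_t$ satisfies
\eqref{e-plan} for a.e.~$t$. The set of paths satisfying \eqref{e-plan} is
Borel by Fubini's theorem, and hence it has full $\pi$-measure.
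\end{proof}

\begin{proof}[Proof of Lemma~\ref{s-meas}]
The function
\[
m(x,u):=\sup_{v\in\Q^n}\big|p_x(v+u)-p_x(v)-p_x(u)\big|
\]
is Borel in $x$ and Lipschitz in $u$, and it vanishes exactly when
$u\in W(x)$. Therefore, for every $z\in\R^n$,
\[
\dist(z,W(x))=\sup_{k=1,2,\dots}\ \inf_{u\in\Q^n}
\big(|z-u|+k\,m(x,u)\big)\,.
\]
Indeed each infimum is at most the distance, while almost minimizers stay
bounded as $k\to\infty$ and have their cluster points in $W(x)$. So
$\dist(z,W(x))^2$ is Borel in $x$. As a function of $z$ it is the quadratic
form of the projection onto $W(x)^\perp$, which is then Borel by
polarization.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP}
G.~Alberti, M.~Cs\"ornyei, D.~Preiss.
Differentiability of Lipschitz functions, structure of null sets, and other
problems. \emph{Proceedings of the ICM 2010}, vol.~III, 1379--1394.

\bibitem{AM}
G.~Alberti, A.~Marchese.
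On the differentiability of Lipschitz functions with respect to measures in
the Euclidean space. \emph{Geom. Funct. Anal.} 26 (2016), 1--66;
arXiv:1408.2379. We refer to the version of March~25, 2015.

\bibitem{AAB}
A.~Arroyo-Rabasa, A.~Aussedat, G.~Bouchitt\'e.
The Monge-Kantorovich tangent bundle to a measure. arXiv:2609.29401.

\bibitem{Ba}
D.~Bate.
Structure of measures in Lipschitz differentiability spaces.
\emph{J. Amer. Math. Soc.} 28 (2015), 421--482.

\bibitem{BES}
D.~Bate, S.~Eriksson-Bique, E.~Soultanis.
Fragment-wise differentiable structures. arXiv:2402.11284.

\bibitem{BCJ}
G.~Bouchitt\'e, T.~Champion, C.~Jimenez.
Completion of the space of measures in the Kantorovich norm.
\emph{Riv. Mat. Univ. Parma} (7) 4* (2005), 127--139.

\bibitem{DM}
L.~De~Masi, A.~Marchese.
A refined Lusin type theorem for gradients. arXiv:2411.15012.

\bibitem{DPR}
G.~De~Philippis, F.~Rindler.
On the structure of $\mathscr{A}$-free measures and applications.
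\emph{Ann. of Math.} 184 (2016), 1017--1039.

\bibitem{Fe}
H.~Federer. \emph{Geometric measure theory}. Springer, 1969.

\bibitem{Ke}
A.~S.~Kechris. \emph{Classical descriptive set theory}. Springer, 1995.

\bibitem{MP}
O.~Maleva, D.~Preiss.
Directional upper derivatives and the chain rule formula for locally
Lipschitz functions on Banach spaces.
\emph{Trans. Amer. Math. Soc.} 368 (2016), 4685--4730.

\bibitem{MS}
A.~Marchese, A.~Schioppa.
Lipschitz functions with prescribed blowups at many points.
arXiv:1612.05280.

\bibitem{Ra}
J.~Rainwater. A note on the preceding paper.
\emph{Duke Math. J.} 36 (1969), 799--800.

\bibitem{Sm}
S.~K.~Smirnov.
Decomposition of solenoidal vector charges into elementary solenoids, and
the structure of normal one-dimensional flows.
\emph{St. Petersburg Math. J.} 5 (1994), 841--867.

\bibitem{Wh}
H.~Whitney. \emph{Geometric integration theory}.
Princeton University Press, 1957.

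\bibitem{Za}
Z.~Zahorski.
Sur l'ensemble des points de non-d\'erivabilit\'e d'une fonction continue.
\emph{Bull. Soc. Math. France} 74 (1946), 147--178.

\end{thebibliography}

\end{document}
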